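\documentclass[a4paper]{article}

\usepackage[inner=30mm,outer=30mm,textheight=225mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\vrep}[1]{\mathbf{v}(#1)}
\newcommand{\krep}[1]{\mathbf{k}(#1)}
\newcommand{\quadoct}{quad\-ri\-lat\-eral-octagon}

\title{An Elementary Approach to \\ Quadrilateral-Octagon Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burton showed that an octagonal almost normal surface can be recovered, up
to vertex links, from its quadrilaterals and octagons, and he characterised
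the vectors that arise in this way. We give a short proof of this
characterisation: if the triangles are chosen to leave as few arcs unmatched
as possible, then the Jordan curve theorem shows that none are left. We also
give a short proof that these coordinates suffice for 3-sphere recognition.
The second proof yields more, namely that in an orientable 0-efficient
triangulation no vertex almost normal 2-sphere is lost when the triangular
coordinates are dropped.
\end{abstract}

\section{Introduction} \label{s-intro}

The normal surfaces of Kneser \cite{kneser} and Haken \cite{haken} turn
questions about a triangulated 3-manifold into questions about integer
vectors. Rubinstein \cite{rubinstein} and Thompson \cite{thompson} showed
that the 3-sphere can be recognised if one octagonal disc is allowed
alongside the usual triangles and quadrilaterals. With $n$ tetrahedra,
such an almost normal surface has $10n$ coordinates.

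Extending Tollefson's theory for normal surfaces \cite{tollefson}, Burton
\cite{burton} showed that the $4n$ triangular coordinates can be discarded.
His main theorem \cite[Theorem~4.5]{burton} says which of the resulting
$6n$-dimensional vectors come from surfaces, the essential condition being
one linear equation for each non-boundary edge. As an application, he proved
that the 3-sphere recognition algorithm need only inspect the vertex
solutions of this smaller system \cite[Theorem~5.5]{burton}. The purpose of
this paper is to give simpler proofs of both results, under the same
hypotheses.

The difficulty in the main theorem is to find the missing triangles.
Tollefson does this for normal surfaces by a geometric construction, and two
other methods have appeared since:
\begin{itemize}
    \item One can insert infinitely many triangles of every type, following
    Thurston. This gives a spun normal surface, whose behaviour near the
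    vertices must then be analysed; see \cite{dg,kang,tillmann}.
    \item One can solve for the triangles using homology. Gadgil and Kalelkar
    \cite{gk} do so for normal surfaces in closed orientable manifolds, by
    building a chain complex of discs and arcs that contains the chain
    complexes of the vertex links. Burton uses cochains on the dual
    decompositions of the links. Both arguments produce triangle counts that
    may be negative, and correct them afterwards.
\end{itemize}

Our method is to choose the triangles that leave the fewest arcs unmatched.
We draw the unmatched arcs as arrows on the vertex links. The edge equations
say exactly that as many arrows enter each vertex as leave it, and this one
count serves for both directions of the theorem. If any arrows remain then
they contain a simple closed curve, and adding triangles on one side of this
curve erases it. The proof needs no homology, dual decomposition, infinite
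surface or negative disc count, and it applies equally to bounded and
non-orientable manifolds.

The closest earlier argument is that of Gadgil and Kalelkar: our arrows are a
picture of their 1-chain, and Burton's cochain is its dual. Splitting a
balanced directed graph into cycles is classical, and together with the
Jordan curve theorem it is the elementary reason why the homology groups in
those proofs vanish. Some such fact about the links must enter any proof,
since the theorem fails for torus links. The simplification lies in applying
it directly to the discs.

For 3-sphere recognition, Burton adapts an argument of Casson
\cite{jr} that maximises $\chi-O$, where $\chi$ is Euler characteristic and
$O$ counts octagons. This function is not linear in the smaller coordinate
system, so he proves that it is convex and then examines a maximising vertex
case by case. We use $2O-\chi$ instead. It vanishes on an almost normal
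sphere and is non-negative on all connected surfaces except vertex links, so
a single inequality identifies \emph{every} vertex summand of the sphere. We
retain Burton's observation that the correction by vertex links has a
favourable sign. Jaco and Rubinstein use a similar sign argument for normal
annuli in \cite{jr-annular}.

Section~\ref{s-normal} fixes notation and proves the gluing lemma that we
need. Section~\ref{s-quadoct} contains the proof of the main theorem, and
Section~\ref{s-sphere} treats 3-sphere recognition. The only substantial
result that we quote is the Rubinstein--Thompson criterion
(Theorem~\ref{t-rt}). Burton also takes this as given, and we use it only in
Corollary~\ref{c-sphere}.

\section{Normal and Almost Normal Surfaces} \label{s-normal}

Throughout, $\tri$ is a \emph{compact 3-manifold triangulation}: it is
obtained from $n$ tetrahedra by identifying some or all of their faces
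affinely in pairs, so that the result is a compact 3-manifold. In particular,
no edge is identified with itself in reverse and every vertex link is a
sphere or a disc. Two faces of the same tetrahedron may be identified. Discs
and arcs are always examined in the unglued tetrahedra, and incidences with
an edge of $\tri$ are counted with multiplicity.

A \emph{normal arc} in a face cuts off one vertex of that face, and this
vertex determines its \emph{type}. A tetrahedron $ABCD$ has ten types of disc
bounded by normal arcs that concern us:
\begin{itemize}
    \item four \emph{triangles}, each cutting off one vertex;
    \item three \emph{quadrilaterals}, where the type $AB|CD$ misses the edges
    $AB$ and $CD$ and meets the other four edges once each;
    \item three \emph{octagons}, where the type $AB|CD$ meets the edges $AB$
    and $CD$ twice and the other four edges once each. Its arcs cut off
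    $A$ and $B$ in each face containing $AB$, and cut off $C$ and $D$ in each
    face containing $CD$.
\end{itemize}

\begin{definition}[Surfaces and Vector Representations]
    A \emph{2-normal surface} is a properly embedded surface $S$, possibly
    empty or disconnected, that meets each tetrahedron in finitely many
    disjoint discs of these types. It is \emph{normal} if it has no octagon,
    and \emph{octagonal almost normal} if it has exactly one.
    The vector $\vrep{S}\in\Z^{10n}$ lists the number of discs of each type in
    each tetrahedron. Deleting the triangular coordinates leaves the
    \emph{{\quadoct} vector} $\krep{S}\in\Z^{6n}$.
\end{definition}

The \emph{vertex link} $\ell(V)$ is the normal surface made from one triangle
of each type at the vertex $V$. A copy of it drawn close enough to $V$ can be
added to any 2-normal surface. The triangles of the links correspond to the
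triangle types, and the edges of the links correspond to the arc types in the
faces of $\tri$. Arc types in boundary faces give the boundary edges of the
links.

\begin{definition}[Disc System]
    A vector in $\R^{10n}$ or $\R^{6n}$ satisfies the \emph{local constraint}
    if no tetrahedron has two non-zero entries among its six quadrilateral and
    octagonal coordinates. A \emph{disc system} is a non-negative vector in
    $\Z^{10n}$ that satisfies the local constraint.
\end{definition}

A disc system can be drawn as a family of disjoint discs in each tetrahedron
separately: take parallel copies of the one quadrilateral or octagon, and put
the triangles close to the vertices. Conversely, $\vrep{S}$ is always a disc
system. Indeed, two discs that split the four vertices into pairs in different
ways must meet. So must the quadrilateral and the octagon of type $AB|CD$,
since the first separates the edges $AB$ and $CD$ and the second touches both.

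The \emph{standard matching equations} on $\R^{10n}$ say that, for each arc
type in each non-boundary face, the discs on the two sides of the face
contribute equally many arcs of that type. The following lemma is essentially
due to Haken \cite{haken}.

\begin{lemma} \label{l-glue}
    A disc system equals $\vrep{S}$ for some 2-normal surface $S$ if and only
    if it satisfies the standard matching equations. The surface $S$ is then
    unique up to normal isotopy.
\end{lemma}

\begin{proof}
    The equations are clearly necessary. Given that they hold, draw the discs
    in each tetrahedron with their vertices evenly spaced along each edge and
    their arcs straight. The picture on a face now depends only on its three
    arc counts, so the discs fit together across the faces to give a properly
    embedded surface. Any surface with the same vector can be moved by a
    normal isotopy to have these same arcs. Uniqueness follows, because
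    disjoint discs in a ball are determined up to isotopy by their boundaries.
\end{proof}

\section{Quadrilateral-Octagon Coordinates} \label{s-quadoct}

We first record how much is forgotten in passing from $\vrep{S}$ to
$\krep{S}$. This is \cite[Lemma~4.2]{burton}, with the usual proof.

\begin{lemma} \label{l-unique}
    A real solution of the standard matching equations whose quadrilateral and
    octagonal coordinates vanish is a linear combination of the vectors
    $\vrep{\ell(V)}$. Hence $\krep{S}=\krep{S'}$ if and only if $S$ and $S'$
    become normally isotopic after adding vertex links.
\end{lemma}

\begin{proof}
    For such a solution the equations say that adjacent triangles of a link
    have equal coordinates, and each link is connected. For the second
    statement, apply this to $\vrep{S}-\vrep{S'}$ and use Lemma~\ref{l-glue}.
\end{proof}

\begin{definition}[Quadrilateral-Octagon Matching Equations] \label{d-matching}
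    Let $e$ be a non-boundary edge of $\tri$. Call one end \emph{upper} and
    the other \emph{lower}, and choose a direction of travel around $e$, so
    that each tetrahedron on the way has an \emph{entry face} and an
    \emph{exit face}.

    A \emph{corner} on $e$ is a point where a disc meets $e$. Two arcs of the
    disc end there, one in the entry face and one in the exit face, and each
    cuts off an end of $e$. The corner is \emph{upward} if only its exit arc
    cuts off the upper end, \emph{downward} if only its entry arc does, and
    \emph{level} otherwise. The \emph{{\quadoct} matching equation} for $e$ is
    \[ \#\{\text{upward corners on } e\} = \#\{\text{downward corners on } e\}. \]
\end{definition}

To write this out, suppose that $e=AB$ with $A$ upper, and that we enter
through $ABC$ and exit through $ABD$. The quadrilateral $AC|BD$ and the octagon
$AD|BC$ each have one upward corner on $e$. The quadrilateral $AD|BC$ and the
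octagon $AC|BD$ each have one downward corner. All corners of triangles and of
the octagon $AB|CD$ are level. We therefore have a linear equation on
$\R^{6n}$, and it is the equation of \cite[Definition~4.3]{burton}. Changing
the upper end or the direction of travel just exchanges its two sides.

We can now state the main theorem. Burton's \emph{{\quadoct} constraints}
consist of the local constraint, together with the requirement that at most
one octagonal coordinate be non-zero. The latter is implied by
condition~(iv) below, so the first statement is exactly
\cite[Theorem~4.5]{burton}.

\begin{theorem} \label{t-main}
    Let $\tri$ be a compact 3-manifold triangulation with $n$ tetrahedra, and
    let $\mathbf{w}\in\Z^{6n}$. Then $\mathbf{w}=\krep{S}$ for some octagonal
    almost normal surface $S$ if and only if:
    \begin{enumerate}[(i)]
        \item $\mathbf{w}$ is non-negative;
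        \item $\mathbf{w}$ satisfies the {\quadoct} matching equations;
        \item $\mathbf{w}$ satisfies the local constraint;
        \item one octagonal coordinate of $\mathbf{w}$ equals $1$, and the
        others equal $0$.
    \end{enumerate}
    More generally, $\mathbf{w}=\krep{S}$ for some 2-normal surface $S$ if and
    only if (i)--(iii) hold.
\end{theorem}

\begin{proof}
    Condition~(iv) says that there is exactly one octagon, so it is enough to
    prove the last statement.

    Orient each vertex link, and consider any disc system. Each arc of each
    disc is parallel to a side of a link triangle in the same tetrahedron.
    Draw an arrow along that side, with that triangle on its left. Now discard
    the arrows on the boundaries of the links, and cancel opposite arrows on
    the same edge in pairs. The arrows that remain are the unmatched arcs: by
    Lemma~\ref{l-glue}, the disc system is a surface if and only if there are
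    none.

    An interior vertex $U$ of a link lies near one end of a non-boundary edge
    $e$, and every such edge arises in this way. Call this end upper, and
    travel around $e$ anticlockwise about $U$. The arrows at $U$ come from the
    arcs that cut off the upper end of $e$. Exit arcs point into $U$, and
    entry arcs point out. Since cancellation does not affect the difference,
    \begin{equation} \label{eqn-balance}
        \#\{\text{arrows into } U\}-\#\{\text{arrows out of } U\}
        = \#\{\text{upward corners}\}-\#\{\text{downward corners}\}.
    \end{equation}
    A surface has no arrows, and so (ii) is necessary. We saw in
    Section~\ref{s-normal} that (i) and (iii) are necessary.

    Conversely, suppose that $\mathbf{w}$ satisfies (i)--(iii). Among the disc
    systems obtained by adding triangles to $\mathbf{w}$, choose one with the
    fewest arrows, and suppose that some link still carries an arrow. By~(ii)
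    and~(\ref{eqn-balance}), as many arrows enter each interior vertex of this
    link as leave it. If the link is a disc, shrink its boundary to a point to
    make it a sphere. The arrows balance at this point too, since they balance
    at all the other vertices.

    We can therefore follow the arrows until a vertex first repeats, which
    gives a simple closed curve $\gamma$ directed by arrows. By the Jordan
    curve theorem, $\gamma$ divides the sphere into a left side and a right
    side. Add one triangular disc for each link triangle on the right side.
    Away from $\gamma$, the new arrows cancel one another or are discarded. On
    each edge of $\gamma$ there is one new arrow, which points against $\gamma$
    and cancels an old one. The number of arrows has fallen, a contradiction.
    So there are no arrows, and our disc system is the required surface.
\end{proof}

The proof is constructive: starting with no triangles, we erase one curve at a
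time until the surface closes up. In an ideal triangulation the curve $\gamma$
need not separate its link, which is why spun normal surfaces appear there.

\begin{definition}[Vertex Almost Normal Surface]
    Let $\cone\subseteq\R^{6n}$ be the cone of non-negative solutions to the
    {\quadoct} matching equations. An octagonal almost normal surface $S$ is a
    \emph{{\quadoct} vertex surface} if $\krep{S}$ spans an extreme ray of
    $\cone$, or equivalently is a positive multiple of a vertex of the polytope
    $\cone\cap\{\sum w_i=1\}$. It is a \emph{standard vertex surface} if
    $\vrep{S}$ spans an extreme ray of the cone of non-negative solutions to
    the standard matching equations.
\end{definition}

\section{3-Sphere Recognition} \label{s-sphere}

In this section $\tri$ is closed and connected. Following Jaco and Rubinstein,
we call $\tri$ \emph{0-efficient} if each of its normal 2-spheres is a vertex
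link. Their recognition algorithm rests on the following form of the
Rubinstein--Thompson criterion \cite{rubinstein,thompson}; see
Propositions~5.1 and~5.12 of \cite{jr} and the accompanying discussion.

\begin{theorem} \label{t-rt}
    A closed orientable 0-efficient triangulation represents the 3-sphere if
    and only if it has more than one vertex or contains an octagonal almost
    normal 2-sphere.
\end{theorem}

To use this criterion in {\quadoct} coordinates, one must find an almost normal
2-sphere on an extreme ray of $\cone$. We do so by decomposing any given one.

\begin{theorem} \label{t-decompose}
    Let $S$ be an octagonal almost normal 2-sphere in a closed orientable
    0-efficient triangulation. Then $\vrep{S}=\sum\lambda_i\vrep{F_i}$ with all
    $\lambda_i>0$, where each $\krep{F_i}$ spans an extreme ray of $\cone$, and
    each $F_i$ is either an octagonal almost normal 2-sphere or a connected
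    normal surface of Euler characteristic zero. At least one $F_i$ is a
    2-sphere.
\end{theorem}

\begin{proof}
    Let $O$ count octagons, and put $\delta=2O-\chi$. This is a linear
    functional on $\R^{10n}$, since each disc contributes to $\chi$ one face,
    half an edge for each arc, and $1/d$ of a vertex for each corner on an edge
    of degree $d$. We have $\delta(S)=0$ and $\delta(\ell(V))=-2$. Moreover,
    \begin{equation} \label{eqn-sign}
        \delta(F)\geq 0 \quad
        \text{for every connected 2-normal surface $F$ with $\krep{F}\neq\mathbf{0}$.}
    \end{equation}
    If $F$ has an octagon, this holds because $\chi(F)\leq 2$. If not, then $F$
    is normal and has a quadrilateral. By 0-efficiency it is not a sphere, nor
    is it a projective plane, which in an orientable manifold would double to a
    normal sphere with a quadrilateral. Hence $\chi(F)\leq 0$.

    Since $\cone$ is a pointed rational cone, $\krep{S}$ is a positive
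    combination of non-zero integer vectors on its extreme rays. These vectors
    vanish wherever $\krep{S}$ does, so they satisfy the local constraint, and
    Theorem~\ref{t-main} realises each of them by a 2-normal surface. From each
    surface choose a component $F_i$ with $\krep{F_i}\neq\mathbf{0}$. The ray is
    extreme, so $\krep{F_i}$ lies on it as well. Thus
    $\krep{S}=\sum\lambda_i\krep{F_i}$ with all $\lambda_i>0$, and
    Lemma~\ref{l-unique} gives
    \[ \sum_i\lambda_i\vrep{F_i}=\vrep{S}+\sum_V\mu_V\,\vrep{\ell(V)} \]
    for some real numbers $\mu_V$. The sphere $S$ omits some triangle type at
    each vertex $V$, as otherwise its triangles nearest to $V$ would form a
    component $\ell(V)$. Reading off that coordinate shows that $\mu_V\geq 0$.
    Applying $\delta$ and using~(\ref{eqn-sign}), we obtain
    \[ 0\leq\sum_i\lambda_i\,\delta(F_i)=-2\sum_V\mu_V\leq 0. \]
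    So every $\mu_V$ is zero, and every $F_i$ has $\chi(F_i)=2\,O(F_i)$. As
    $F_i$ is connected, the pair $(\chi,O)$ is either $(2,1)$ or $(0,0)$. The
    first case must occur, because $S$ has an octagon.
\end{proof}

Combining Theorems~\ref{t-rt} and~\ref{t-decompose} gives
\cite[Theorem~5.5]{burton} at once.

\begin{corollary} \label{c-sphere}
    A closed orientable 0-efficient triangulation represents the 3-sphere if
    and only if it has more than one vertex or contains an octagonal almost
    normal 2-sphere that is a {\quadoct} vertex surface.
\end{corollary}

In general, a standard vertex surface need not remain a vertex surface when its
triangular coordinates are dropped. Our last result shows that this loss never
affects the spheres that the recognition algorithm looks for.

\begin{corollary}
    In a closed orientable 0-efficient triangulation, every octagonal almost
    normal 2-sphere that is a standard vertex surface is also a {\quadoct}
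    vertex surface.
\end{corollary}

\begin{proof}
    If $\vrep{S}$ spans an extreme ray, then each $\vrep{F_i}$ in
    Theorem~\ref{t-decompose} is a positive multiple of $\vrep{S}$. Hence
    $\krep{S}$ is a positive multiple of $\krep{F_i}$, which spans an extreme
    ray of $\cone$.
\end{proof}

\end{document}
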